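\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bT}{\overline{\mathcal{T}}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\OGC}{\mathsf{OGC}}
\newcommand{\HG}{\mathsf{HG}}
\newcommand{\HGC}{\mathsf{HGC}}
\newcommand{\HOG}{\mathsf{HOG}}
\newcommand{\HOGC}{\mathsf{HOGC}}
\newcommand{\RG}{\mathsf{RG}}
\newcommand{\RGC}{\mathsf{RGC}}
\newcommand{\HGK}{\mathsf{HGK}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\tC}{\widetilde{\mathsf{C}}}
\newcommand{\tO}{\widetilde{\mathsf{O}}}
\newcommand{\tR}{\widetilde{\mathsf{R}}}
\newcommand{\tF}{\widetilde{\mathsf{Fl}}}
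\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\CGP}{\mathrm{CGP}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Conf}{\mathrm{Conf}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Oriented graphs, ribbon graphs and the weight zero cohomology of moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the properadic map from the oriented hairy graph complex to the ribbon graph complex induces the Chan--Galatius--Payne map onto $W_0H_c(\MM_{g,n})$, as conjectured by Andersson, Willwacher and \v Zivkovi\'c. We obtain the same identification for curves without marked points. This proves the injectivity conjecture of Merkulov and Willwacher for the even graph complex, with the exception of a single class of loop order one, for which it fails. The method is to lift the graph complexes to complexes of modules over the mapping class group, where the maps become quasi-isomorphisms and are unique up to a scalar.
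\end{abstract}

\maketitle

\section{Introduction}

There are two known ways to turn commutative graphs into cohomology classes on moduli spaces of curves. Chan, Galatius and Payne \cite{CGP1,CGP2} use the boundary of the Deligne--Mumford compactification. Merkulov and Willwacher \cite{MW} use a map from the properad of Lie bialgebras to a properad of ribbon graphs. The first construction is known to be injective. The second gives explicit ribbon graph cocycles, whose non-triviality was conjectural in general. The aim of this paper is to show that the two constructions agree.

The comparison was set up by Andersson, Willwacher and \v Zivkovi\'c \cite{AWZ}, whose notation we follow. For a finite set $S\neq\emptyset$, three complexes are involved:
\begin{itemize}
\item the complex $\HGC_0^S$ of undirected graphs with hairs labelled by $S$;
\item the complex $\HOGC_1^S$ of directed acyclic graphs with outgoing hairs labelled by $S$;
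\item the complex $\RGC^S$ of ribbon graphs with boundary components labelled by $S$.
\end{itemize}
We write $\mB_g$ for the part of loop order, respectively genus, $g$. The main theorem of \cite{AWZ} provides a quasi-isomorphism $F\colon\HOGC_1^S\to\HGC_0^S$. The same paper extends the construction of \cite{MW} to a map $\MW\colon\HOGC_1^S\to\RGC^S$. Our first result is \cite[Conjecture 25]{AWZ}, together with the injectivity predicted in the introduction of that paper.

\begin{thm}\label{thm:main}
Let $S\neq\emptyset$ and $2g+|S|\geq3$. The diagram
\[
\begin{tikzcd}
H(\mB_g\HGC_0^S)\ar{r}{\CGP} & H_c(\MM_{g,S})[-|S|]\\
H(\mB_g\HOGC_1^S)\ar{u}{F}[swap]{\cong}\ar{r}{\MW} & H(\mB_g\RGC^S)\ar{u}[swap]{\cong}
\end{tikzcd}
\]
commutes up to a sign depending only on $g$, $|S|$ and the degree. Here $\CGP$ is the map of Chan--Galatius--Payne. In particular the image of $\MW$ is exactly the weight zero part, and $\MW$ is injective unless $(g,|S|)=(1,1)$.
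\end{thm}

For $(g,|S|)=(1,1)$ the domain is one-dimensional and the weight zero part vanishes.

Theorem \ref{thm:main} comes from a refinement of the main theorem of \cite{AWZ}. Let $\Sigma$ be a surface of genus $g$ with boundary circles labelled by $S$, and let $\Mod$ be its mapping class group. In Section \ref{sec:surface} we define complexes $\tC$, $\tO$ and $\tR$ of $\Z[\Mod]$-modules. They are generated by multicurves, by oriented decompositions, and by filling arc systems on $\Sigma$.

\begin{thm}\label{thm:lift}
There are explicit $\Mod$-equivariant quasi-isomorphisms over $\Z$
\[
\tC\xrightarrow{\ \tPhi\ }\tO\xleftarrow{\ \mu\ }\tR .
\]
They give the transposes of $F$ and $\MW$ after one takes rational coinvariants and discards graphs with a vertex of positive genus. Over $\Q$, every equivariant chain map $\tR\to\tO$ is equivariantly homotopic to a multiple of $\mu$.
\end{thm}

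Next we remove the marked points. Let $\RGC_0$ be the complex of ribbon graphs with unlabelled boundary components, and let $\Delta$ be the Bridgeland differential. Merkulov and Willwacher define a map
\[
\MW\colon\OGC_1[-1]\to(\RGC_0,\delta+\Delta)
\]
on the oriented graph complex, and conjecture that it is injective on cohomology \cite[Section 1.3]{MW}. In loop orders $\geq2$ there is an isomorphism $Z\colon H(\OGC_1)\to H(\GC_0)$ with the cohomology of the Kontsevich graph complex, due in this form to \v Zivkovi\'c \cite{Z}. We normalize it as in \eqref{eq:Z} below. Let $u\colon\MM_{g,1}\to\MM_g$ be the universal curve.

\begin{thm}\label{thm:closed}
\leavevmode
\begin{enumerate}
\item For $g\geq2$, the projection to graphs with one boundary component embeds $H(\mB_g\RGC_0,\delta+\Delta)$ into $H_c(\MM_{g,1})[-1]$ with image $u^*H_c(\MM_g)[-1]$. It thus defines an isomorphism
\[
\kappa\colon H(\mB_g\RGC_0,\delta+\Delta)\to H_c(\MM_g)[-1].
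\]
\item For $g\geq2$ we have $\kappa\circ\MW=\pm\,\CGP\circ Z$ in each degree. Hence $\MW$ is injective on $H(\mB_g\OGC_1)$, and its image is the weight zero part.
\item In loop order one, the kernel of $\MW$ on cohomology is one-dimensional. It is spanned by the graph with two vertices joined by two parallel edges.
\end{enumerate}
\end{thm}

This supplies the conjectural arrow in the diagram of \cite[Section 6.4]{AWZ}. There $\HGK_0$ denotes the antisymmetrized Getzler--Kapranov complex.

\begin{cor}\label{cor:picture}
For every $g\geq1$ there is a quasi-isomorphism $(\mB_g\RGC_0,\delta+\Delta)\to(\mB_g\HGK_0,\delta+\Delta)$ that intertwines, up to homotopy, the two maps from $(\mB_g\HOGC_{0,1},\delta+[m_1,-])$.
\end{cor}

The closest earlier work is Kalugin's. In \cite{Kal1} he proves C\u ald\u araru's conjecture, which says that the two sides of $\kappa$ are isomorphic. Composing with $\CGP$, he obtains an injection of graph cohomology into ribbon graph cohomology, but does not identify it with $\MW$. Part (1) of Theorem \ref{thm:closed} is a version of his theorem with the isomorphism made explicit, and we prove it independently. In \cite{Kal2} he extends $F$ to oriented Getzler--Kapranov complexes. He also shows that the conjectures of \cite{AWZ} and \cite{MW} would follow from a further conjecture on properads of framed surfaces, which we do not need.

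We use two classical ideas. One is to assign to an arc system the subsurface that it fills, as in Harer's comparison of the arc and curve complexes \cite{Harer}. The other is the duality of Bieri and Eckmann \cite{BE}, which underlies the uniqueness in Theorem \ref{thm:lift}. We do not treat the variant of the Merkulov--Willwacher conjecture for the odd graph complex.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} recalls the graph complexes and the facts about surfaces that we need. Section \ref{sec:surface} constructs $\tPhi$ and $\mu$. Theorems \ref{thm:main} and \ref{thm:lift} are proved in Section \ref{sec:main}. Section \ref{sec:closed} contains the proofs of Theorem \ref{thm:closed} and Corollary \ref{cor:picture}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Coefficients are rational, except for the complexes on a surface in Sections \ref{sec:surface} and \ref{sec:main}, which are defined over $\Z$. An \emph{orientation} of a finite set $X$ is a generator of $\det X=\Lambda^{|X|}\Z^X$. We write $\iota_x$ for the operation $x\wedge\omega\mapsto\omega$. Reversing the orientation of a generator of a complex changes its sign. Other sign conventions for the graph complexes change $F$ and $\MW$ by signs depending only on $g$, $|S|$ and the degree.

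We will use the comparison lemma of homological algebra in the following form. It applies equally to maps that anticommute with the differentials.

\begin{lemma}\label{lem:comp}
Let $P$ be a chain complex of projective modules in degrees $\geq0$, and let $T$ be a chain complex with $H_m(T)=0$ for $m>n$. Then a chain map $P\to T$ of degree $n$ is determined up to homotopy by the induced map $H_0(P)\to H_n(T)$.
\end{lemma}

\subsection{Graph complexes}
Fix $g$ and $S$ as in Theorem \ref{thm:main}. We work with the chain complexes dual to $\mB_g\HGC_0^S$, $\mB_g\HOGC_1^S$ and $\mB_g\RGC^S$. They are spanned by the following connected graphs.
\begin{itemize}
\item $\HG$: graphs of loop order $g$ with hairs labelled by $S$ and internal vertices of valence $\geq3$. The set of all edges, hairs included, is oriented. The differential contracts an edge $e$ that is neither a hair nor a tadpole, and applies $\iota_e$.
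\item $\HOG$: directed acyclic graphs of loop order $g$ with outgoing hairs labelled by $S$. Each internal vertex has an outgoing edge, and is either at least trivalent or a bivalent source. The set of internal vertices is oriented. The differential contracts an internal edge $x\to y$ to a vertex $z$, with the rule
\begin{equation}\label{eq:sign}
y\wedge x\wedge\omega\mapsto z\wedge\omega .
\end{equation}
Terms with a directed cycle are dropped.
\item $\RG$: ribbon graphs of genus $g$ with boundary components labelled by $S$ and vertices of valence $\geq3$. The set of edges is oriented, and the differential is as for $\HG$.
\end{itemize}
In each case the degree is the cardinality of the oriented set. We identify each space with its dual by the pairing $\langle-,-\rangle$ that counts isomorphisms of graphs with signs. The transposed differential $\delta$ is then the sum over all splittings of a vertex.

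Let $\HG^{mod}$ be the version of $\HG$ spanned by all stable graphs of genus $g$, in which contracting a tadpole raises the genus of its vertex. Then $\HG$ is the quotient of $\HG^{mod}$ by the graphs with a vertex of positive genus.

\subsection{The maps $F$ and $\MW$}\label{sec:maps}
A \emph{spanning forest} $\tau$ of a hairy graph $\Gamma$ assigns to each internal vertex $x$ an incident edge $\tau(x)$, in such a way that following these edges always leads to an external vertex. Direct $\tau(x)$ away from $x$, and put a bivalent source on every remaining edge. The internal vertices of the resulting graph $\Gamma_\tau$ correspond to the edges of $\Gamma$, with $x$ corresponding to $\tau(x)$. This transports the orientation. The map $F$ is the transpose of
\begin{equation}\label{eq:Phi}
\Phi\colon\HG\to\HOG,\qquad\Phi(\Gamma)=(-1)^{\deg\Gamma}\sum_\tau\Gamma_\tau .
\end{equation}

Call a vertex a \emph{bracket} if it has two incoming edges and one outgoing edge, and a \emph{cobracket} if it has one incoming and two outgoing edges. For $\Gamma\in\HOGC_1^S$, let $\Gamma^+$ be obtained by adding an input leg to every bivalent source. If some vertex of $\Gamma^+$ is neither a bracket nor a cobracket, then $\MW(\Gamma)=0$. Otherwise $\MW(\Gamma)$ is the properadic composition along $\Gamma^+$ of ribbon graphs with one edge \cite[Section 5]{AWZ}.

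Explicitly, start with one isolated vertex for each input, and process the vertices of $\Gamma^+$ in an order compatible with the edge directions. At each stage, the boundary components of the ribbon graph built so far correspond to the edges of $\Gamma^+$ that leave the processed part.
\begin{itemize}
\item A bracket joins its two incoming boundary components by a new edge.
\item A cobracket inserts a new edge across its incoming boundary component, and assigns the two halves to its two outgoing edges.
\end{itemize}
One sums over all choices. The edges of each resulting ribbon graph correspond to the internal vertices of $\Gamma$, which fixes the orientation.

\subsection{Arcs, curves and Teichm\"uller space}\label{sec:teich}
Give the compact oriented surface $\Sigma$ a hyperbolic metric with geodesic boundary. \emph{Curves} are simple closed geodesics in the interior, and \emph{arcs} are simple geodesic arcs orthogonal to the boundary. A \emph{multicurve}, respectively an \emph{arc system}, is a set of disjoint curves, respectively arcs. The group $\Mod$ is the orbifold fundamental group of $\MM_{g,S}$. It acts on all these objects through their isotopy classes.

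An arc system \emph{fills} if it cuts $\Sigma$ into discs. Let $A$ be the simplicial complex of arc systems, and let $A_\infty$ be the subcomplex of those that do not fill. Let $\T$ be the Teichm\"uller space of $\MM_{g,S}$. We use the following results.
\begin{enumerate}
\item[(T1)] Take a connected compact hyperbolic surface with geodesic boundary, and a non-empty set of its boundary circles. The complex of arc systems with endpoints on these circles is contractible \cite{Harer,Hatcher}.
\item[(T2)] There is a homeomorphism $X:=\T\times\R_{>0}^S\cong\R_{>0}\times(|A|\setminus|A_\infty|)$. It is equivariant for all mapping classes, including those that permute $S$ \cite{Harer,Penner}. The resulting decomposition of $X$ into open cones gives the right-hand isomorphism in Theorem \ref{thm:main}.
\item[(T3)] The space $\T$ is the interior of a manifold with corners $\bT$, and $\bT/\Mod$ is the real oriented blow-up of $\overline{\MM}_{g,S}$ along its boundary. The closed faces $\bT_\sigma$ are contractible and are indexed by multicurves $\sigma$, with $\bT_\emptyset=\bT$. A set of codimension one faces $\bT_c$ has a common point exactly if the curves $c$ form a multicurve $\sigma$, and the intersection is then $\bT_\sigma$ \cite{Harvey,Ivanov,ACG}.
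\item[(T4)] The reduced integral homology of the complex of multicurves is free abelian \cite{Harer}.
\end{enumerate}

The boundary strata of $\overline{\MM}_{g,S}$ give the weight spectral sequence converging to $H_c(\MM_{g,S})$. Up to a shift by $|S|$, the bottom row of its first page is the dual of $\HG^{mod}$. The map $\CGP$ is the corresponding edge homomorphism, precomposed with the transpose of $\HG^{mod}\to\HG$. It is an isomorphism onto $W_0H_c(\MM_{g,S})[-|S|]$ unless $(g,|S|)=(1,1)$, see \cite{CGP2} and \cite[Lemma 5]{AWZ}. The same construction gives the isomorphism $H(\mB_g\GC_0)\cong W_0H_c(\MM_g)$ of \cite{CGP1}.

\section{Graph complexes on a surface}\label{sec:surface}

\subsection{Multicurves and oriented decompositions}
The complex $\tC$ is generated by multicurves $\sigma$, the empty one included, with an orientation of $\sigma\sqcup S$. The differential is the sum over $c\in\sigma$ of removing $c$ and applying $\iota_c$. Let $\Gamma_\sigma$ be the stable graph dual to $\sigma$, with hairs corresponding to the boundary circles. The assignment $\sigma\mapsto\Gamma_\sigma$ identifies the rational coinvariants of $\tC$ with $\HG^{mod}$.

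An \emph{oriented decomposition} $D$ is a multicurve $\sigma$ in which each edge of $\Gamma_\sigma$, hairs included, is declared either directed or \emph{crossed}. We require that
\begin{itemize}
\item no edge leaves an external vertex;
\item some directed edge leaves each internal vertex;
\item there is no directed cycle.
\end{itemize}
Let $\Gamma_D$ be the directed graph obtained by putting a bivalent source on each crossed edge. The complex $\tO$ is generated by oriented decompositions with an orientation of the set of internal vertices of $\Gamma_D$.

Say that $y$ \emph{covers} $x$ if these are internal vertices of $\Gamma_D$, there is an edge $x\to y$, and there is no longer directed path from $x$ to $y$. The differential sums over all such pairs and merges $x$ with $y$, using the rule \eqref{eq:sign}. On the surface this means the following.
\begin{itemize}
\item If $x$ is a vertex of $\Gamma_\sigma$, remove all curves directed from $x$ to $y$.
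\item If $x$ is the source on a crossed tadpole, remove that curve.
\item If $x$ is the source on any other crossed edge, direct that edge away from $y$.
\end{itemize}
That $d^2=0$ follows from Lemma \ref{lem:lambda} below. Without the embedding in $\Sigma$, such graphs with genus labels appear in \cite{Kal2}. Send $D$ to $\Gamma_D$ if all components of $\Sigma\setminus\sigma$ have genus zero, and to $0$ otherwise. This is an invariant chain map $q\colon\tO\to\HOG$.

\subsection{The map $\tPhi$}
A spanning forest $\tau$ of $\Gamma_\sigma$ defines an oriented decomposition in which the edges outside $\tau$ are crossed. Formula \eqref{eq:Phi} therefore defines an equivariant map $\tPhi\colon\tC\to\tO$ that lifts $\Phi$. The next proof adapts those of \cite[Propositions 13 and 19]{AWZ}.

\begin{prop}\label{prop:Phi}
The map $\tPhi$ is a quasi-isomorphism of complexes.
\end{prop}
\begin{proof}
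Apply $d$ to the summand of $\tPhi(\sigma)$ indexed by $\tau$. Some terms contract an internal edge $e$ of $\tau$ or a crossed tadpole $e$. By \eqref{eq:sign} they act on the orientation by $-\iota_e$. The pairs $(\tau,e)$ that occur correspond to the spanning forests of the graphs $\Gamma_\sigma/e$, so these terms add up to $\tPhi(d\sigma)$.

Each remaining term directs a crossed edge $a$ away from a vertex $y$ without creating a cycle. Replacing $\tau(y)$ by $a$ then gives another spanning forest. It contributes the same decomposition, with the roles of $a$ and $\tau(y)$ exchanged and hence with the opposite sign. So $\tPhi$ is a chain map.

Now filter both complexes by the number of curves. In the associated graded $\sigma$ is fixed, and the differential on $\tO$ only turns crossed edges into directed ones. Let $Y$ be a set of internal vertices of $\Gamma_\sigma$. Consider the markings of the edges as crossed or directed that have no directed cycle, and in which the vertices with an outgoing edge are exactly those of $Y$. They span a complex $O(Y)$ with the same differential. We need $O(Y)$ for $Y$ the set of all internal vertices.

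If $Y\neq\emptyset$, choose an edge $a$ from some $x\in Y$ to a vertex outside $Y$. Directing $a$ away from $x$ never creates a cycle. Hence the markings in which an edge other than $a$ leaves $x$ span an acyclic subcomplex: it is the cone of the isomorphism that directs $a$. The quotient is isomorphic, up to a shift, to $O(Y\setminus\{x\})$.

Iterating, we obtain a quasi-isomorphism to a shift of $O(\emptyset)=\Z$. It reads off the coefficient of the spanning forest formed by the chosen edges, so it sends $\tPhi(\sigma)$ to $\pm1$.
\end{proof}

\subsection{Arc systems and the map $\mu$}\label{sec:mu}
Let $\tR$ be the relative simplicial chain complex of $(A,A_\infty)$, graded by the number of arcs. A filling arc system $\alpha$ has a dual ribbon graph $\gamma$, whose vertices are the complementary discs and whose edges are the arcs. This identifies the rational coinvariants of $\tR$ with $\RG$.

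Choose an ordering $a_1,\dots,a_k$ of $\alpha$. Choose nested regular neighbourhoods $V_0\subset\dots\subset V_k$, with $V_i$ a neighbourhood of $\partial\Sigma\cup a_1\cup\dots\cup a_i$. Up to cylinders, $V_i$ arises from $V_{i-1}$ by adding a pair of pants $P_i$, and $\Sigma$ arises from $V_k$ by adding discs. The \emph{Reeb graph} $T$ of the ordering is the dual graph of this decomposition, with edges directed towards $\partial\Sigma$. It has a bracket or cobracket for each arc, an input for each disc, and an output for each element of $S$.

The complement of $V_i$ is a thickening of the graph with all the vertices of $\gamma$ and the edges $a_{i+1},\dots,a_k$. So $T$ records how boundary components merge and split when the edges $a_k,\dots,a_1$ are inserted one by one.

Call an ordering of the internal vertices of a directed acyclic graph \emph{descending} if all internal edges point from later to earlier vertices. If no edge of $T$ joins $P_i$ and $P_{i+1}$, then $a_i$ and $a_{i+1}$ are attached to different circles of $\partial V_{i-1}$. Exchanging them does not change the decomposition. Call two orderings \emph{equivalent} if they are related by a sequence of such exchanges. Any two descending orderings of $T$ are related in this way. Hence an equivalence class consists exactly of the descending orderings of its Reeb graph.

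Call a class \emph{regular} if no input is attached to a bracket. Each disc then forms an annulus with the adjacent pair of pants. Both circles of such an annulus are outgoing, so no two annuli are adjacent. Thus $\Sigma$ is cut into pairs of pants and pairwise non-adjacent annuli. Straighten the circles, and declare the cores of the annuli to be crossed. This gives an oriented decomposition $D$ with $\Gamma_D^+=T$. The internal vertices of $\Gamma_D$ correspond to the arcs, which transports the orientation. We define
\[
\mu(\alpha)=\sum_{\text{regular classes}}D .
\]

\begin{lemma}\label{lem:transpose}
The map $\RG\to\HOG$ induced by $q\circ\mu$ is the transpose of $\MW$.
\end{lemma}
\begin{proof}
Let $\Gamma\in\HOGC_1^S$ be a graph such that $\Gamma^+$ has only brackets and cobrackets; other graphs pair to zero on both sides. Fix a descending ordering of $\Gamma^+$.

By Section \ref{sec:maps}, $\langle\MW(\Gamma),\gamma\rangle$ is a signed count of the ways to build $\gamma$ edge by edge according to $\Gamma^+$. Such a way consists of an ordering of the edges of $\gamma$ and an order-preserving isomorphism of its Reeb graph with $\Gamma^+$. Equivalently, it consists of a class of orderings and an arbitrary isomorphism of its Reeb graph with $\Gamma^+$. Since $\Gamma^+$ has no input at a bracket, only regular classes occur. Isomorphisms $\Gamma_D^+\cong\Gamma^+$ are the same as isomorphisms $\Gamma_D\cong\Gamma$. So the count equals $\langle\Gamma,q\mu(\alpha)\rangle$.
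\end{proof}

\subsection{Flags of regions}
A \emph{region} is a non-empty open subset $U\subset\Sigma$ with two properties. First, it is a union of components of the complement of some disjoint simple closed geodesics, boundary circles being allowed. Second, every component of $U$ contains a boundary circle of $\Sigma$.

Let $\mathcal P$ be the poset of regions, and let $\mathcal P'=\mathcal P\setminus\{\Sigma\}$. Let $\tF$ be the relative chain complex of their nerves. It has in degree $k$ a basis of flags $U_1\subsetneq\dots\subsetneq U_k=\Sigma$. The differential omits $U_i$, for $i<k$, with the sign $(-1)^{i-1}$.

An oriented decomposition $D$ partitions $\Sigma$ into \emph{pieces}, one for each internal vertex of $\Gamma_D$. The piece of a vertex of $\Gamma_\sigma$ is its open subsurface together with the geodesics of its outgoing directed edges. The piece of the source on a crossed edge is the corresponding geodesic.

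For a descending ordering, the union $U_i$ of the first $i$ pieces is open. Each of its components contains a boundary circle, as one sees by following outgoing edges. So the $U_i$ form a flag. Let $\lambda(D)\in\tF$ be the sum of these flags over all descending orderings, each with its sign relative to the orientation of $D$.

\begin{lemma}\label{lem:lambda}
The map $\lambda\colon\tO\to\tF$ is injective and commutes with the differentials.
\end{lemma}
\begin{proof}
A flag determines the pieces $U_i\setminus U_{i-1}$, and hence it determines $D$ and the ordering. This proves injectivity.

Consider omitting $U_i$, and let $y$ and $x$ be the $i$-th and $(i+1)$-st vertices. If no edge joins them, the term cancels against the one with $x$ and $y$ exchanged. Otherwise $y$ covers $x$. The orderings in which $x$ directly follows $y$ correspond to the descending orderings of the merged decomposition, whose new piece is the union of the two old ones. The sign $(-1)^{i-1}$ agrees with \eqref{eq:sign}.
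\end{proof}

For a non-empty arc system $\alpha$, let $U(\alpha)$ be the region that it fills. To construct it, take a regular neighbourhood of $\alpha$ and of the boundary circles that $\alpha$ meets. Add the complementary discs, straighten the frontier to geodesics, and remove these geodesics.

This is the smallest region containing $\alpha$. Indeed, if a region $U$ contains $\alpha$, then its frontier geodesics miss $\alpha$, and therefore miss $U(\alpha)$. Each component of $U(\alpha)$ meets $U$, so it lies in $U$. Moreover $U(\alpha)=\Sigma$ exactly if $\alpha$ fills.

Barycentric subdivision, followed by the map of posets $\alpha\mapsto U(\alpha)$, gives a chain map $\beta\colon\tR\to\tF$. It sends $\alpha$ to the signed sum, over all orderings, of the flags
\[
U(a_1)\subset U(a_1,a_2)\subset\dots\subset U(a_1,\dots,a_k)=\Sigma .
\]
Flags with a repetition are dropped.

\begin{prop}\label{prop:mu}
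The map $\beta$ is a quasi-isomorphism, and $\beta=\lambda\circ\mu$. Consequently $\mu$ is a chain map, and it is split injective on integral homology.
\end{prop}
\begin{proof}
For a region $U$, the systems $\alpha$ with $U(\alpha)\subset U$ are the systems contained in $U$. They form the join of the arc complexes of the components of $U$, which is contractible by (T1). By Quillen's fibre lemma \cite[Proposition 1.6]{Quillen}, both $A\to\mathcal P$ and $A_\infty\to\mathcal P'$ are homotopy equivalences. So $\beta$ is a quasi-isomorphism.

Now fix an ordering of $\alpha$. Suppose that a disc is attached to a bracket $P_i$. The union of the two is a cylinder, so adding $a_i$ does not change the filled region, and the flag is dropped.

Suppose instead that the ordering is regular, with decomposition $D$. Then the only inessential circles are the boundaries of the discs. So $U(a_1,\dots,a_i)$ is obtained by straightening the union of $P_1,\dots,P_i$ and the discs attached to them. This is the union of the first $i$ pieces of $D$. Summing over the class gives $\lambda(D)$, and so $\beta=\lambda\mu$. The last assertions follow from Lemma \ref{lem:lambda}.
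\end{proof}

\section{The relation to the map of Chan--Galatius--Payne}\label{sec:main}

\subsection{The equivariant form of $\CGP$}
There are finitely many orbits of filling arc systems, and their stabilizers are finite. So $\tR_\Q=\tR\otimes\Q$ is a bounded complex of finitely generated projective $\Q[\Mod]$-modules. In particular, every morphism out of $\tR_\Q$ in the derived category is represented by an equivariant chain map, which is unique up to homotopy.

\begin{lemma}\label{lem:theta}
There is an isomorphism $\theta\colon\tR\to\tC$ in the derived category of $\Z[\Mod]$-modules such that the induced map $H(\RG)\to H(\HG^{mod})\to H(\HG)$ is the transpose of $\CGP$, up to signs.
\end{lemma}
\begin{proof}
For a closed invariant set $K\subset X$ with compact quotient, put $C(K)=C_*(X,X\setminus K)$. There are two families of such sets whose interiors exhaust $X$.
\begin{itemize}
\item Take the product of a compact interval with the complement in $|A|$ of an open regular neighbourhood of $|A_\infty|$. By excision $C(K)\simeq\tR$.
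\item Take the product of a compact cube in $\R^S_{>0}$ with the complement in $\bT$ of an open collar. Then $C(K)$ is quasi-isomorphic to $C_*(\bT,\partial\bT)$, shifted by $|S|$.
\end{itemize}
Within each family the restriction maps are quasi-isomorphisms. The two families are mutually cofinal, so the restriction maps between them are quasi-isomorphisms as well. We obtain an equivariant zigzag between $\tR$ and the shift of $C_*(\bT,\partial\bT)$. On rational derived coinvariants it gives the transpose of $H(\mB_g\RGC^S)\cong H_c(\MM_{g,S})[-|S|]$, since both sides compute the dual of $H_c(X/\Mod)$ through the same limit over $K$.

Next consider the total complex $E=\bigoplus_\sigma C_*(\bT_\sigma)\otimes\det\sigma$, in which $\det\sigma$ has degree $|\sigma|$ and the differential includes the alternating sum of the inclusions of faces. By (T3) and the Mayer--Vietoris principle, the projection $E\to C_*(\bT,\partial\bT)$ is a quasi-isomorphism. The faces are contractible, so the augmentations give a quasi-isomorphism from $E$, shifted by $|S|$, to $\tC$. Let $\theta$ be the composite of all these maps.

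Filter the rational coinvariants of $E$ by $|\sigma|$. The map induced by the augmentations is the edge homomorphism of the resulting spectral sequence. The blow-down sends each face to the corresponding closed stratum of $\overline{\MM}_{g,S}$. It therefore maps this spectral sequence to the transpose of the weight spectral sequence. This map is the identity on the bottom rows and on the abutments, so the edge homomorphisms agree.
\end{proof}

\subsection{Rigidity}
\begin{lemma}\label{lem:rigid}
The homotopy classes of equivariant chain maps $\tR_\Q\to\tR_\Q$ form a one-dimensional space, spanned by the identity.
\end{lemma}
\begin{proof}
The dual $\mathrm{Hom}_{\Mod}(\tR_\Q,\Q[\Mod])$ is the complex of finitely supported cochains on $\tR$. By (T2) it computes $H_c(X)$. Since $X$ is a Euclidean space and $\Mod$ preserves its orientation, this dual is a shifted projective resolution of the trivial module $\Q$. Its endomorphisms up to homotopy are therefore the scalars. Duality is an anti-equivalence on bounded complexes of finitely generated projective modules, so the same holds for $\tR_\Q$.
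\end{proof}

\subsection{The proof of Theorems \ref{thm:main} and \ref{thm:lift}}
By Proposition \ref{prop:Phi} and Lemma \ref{lem:theta}, $\tPhi\theta\colon\tR\to\tO$ is an isomorphism in the derived category. By Lemma \ref{lem:rigid}, every equivariant chain map $\tR_\Q\to\tO_\Q$ is homotopic to a multiple of it. In particular
\[
\mu\simeq c\,\tPhi\theta\qquad\text{for some }c\in\Q .
\]

The group $H(\tR)\cong H(\tC)$ is free abelian by (T4), and it is non-zero by Lemma \ref{lem:rigid}. The endomorphism $(\tPhi\theta)^{-1}\mu$ of this group is multiplication by $c$, so $c$ is an integer. By Proposition \ref{prop:mu} this endomorphism has a left inverse. Hence $c=\pm1$, and $\mu$ is a quasi-isomorphism over $\Z$. Together with Lemma \ref{lem:transpose} this proves Theorem \ref{thm:lift}.

Now pass to coinvariants in $\mu\simeq\pm\tPhi\theta$ and compose with $q$. By Lemmas \ref{lem:transpose} and \ref{lem:theta}, the transpose of the resulting identity on homology is $\MW=\pm\,\CGP\circ F$. The other claims of Theorem \ref{thm:main} follow, because $F$ is a quasi-isomorphism \cite[Theorem 2]{AWZ} and because of the properties of $\CGP$ recalled in Section \ref{sec:teich}. \qed

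\section{Curves without marked points}\label{sec:closed}

From now on we call boundary components of ribbon graphs \emph{faces}. The differential $\Delta$ on $\RGC_0$ inserts an edge between two different corners of a face in all possible ways \cite{MW,Kal1}. The new edge comes first in the orientation. The normalization of $\Delta$ does not matter, since it can be changed by rescaling graphs according to their number of faces.

The complex $\OGC_1$ consists of connected directed acyclic graphs without hairs whose vertices are bivalent sources, bivalent sinks, or at least trivalent. To compute $\MW(\Gamma)$ one adds a hair to each sink, applies the map of Section \ref{sec:maps}, and forgets the labels of the faces.

\subsection{Ribbon graphs on a closed surface}
Let $\Sigma_g$ be a closed surface of genus $g\geq2$, with fundamental group $\pi$ and mapping class group $\Mod_g$. Let $K_r$ be spanned by the isotopy classes of cellularly embedded graphs in $\Sigma_g$ with $r$ faces, vertices of valence $\geq3$, and an orientation of the set of edges. Let $\hK_I$ be the version in which the faces are labelled by a set $I$, and each face comes with a lift to the universal cover. For $|I|=r$, the space $K_r$ is the space of coinvariants of $\hK_I$ under $\pi^I\rtimes\bbS_I$.

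We grade these spaces by $\sum_v(\mathrm{val}(v)-3)$, which is $6g-6+3r$ minus the number of edges. Then $\delta$ has degree $-1$, and $\Delta$ has degree $2$.

As in Lemma \ref{lem:rigid}, the finitely supported cochains on the complex $\tR$ for $(g,I)$ form a projective resolution of $\det I$. The sign arises from permuting the factors of $\R_{>0}^I$. By the Birman exact sequence, $\hK_I$ is obtained from this resolution by taking coinvariants under the kernel of $\pi_1\Conf_I(\Sigma_g)\to\pi^I$. Hence $\hK_I$ is a complex of free $\Q[\pi^I]$-modules with $H_0=\det I$, and
\[
H(K_r,\delta)=H_*(\Conf_r(\Sigma_g))\otimes_{\bbS_r}\sgn .
\]

Let $Q$ be a free resolution of $\Q$ over $\Q[\pi]$. There is a $(\pi^I\rtimes\bbS_I)$-equivariant chain map
\[
\epsilon\colon\hK_I\to Q^{\otimes I}\otimes\det I
\]
that is the identity on $H_0$, and it is unique up to homotopy. On coinvariants it induces the map coming from the inclusion $\Conf_r(\Sigma_g)\subset\Sigma_g^r$.

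Every point of the complement of $\Conf_r(\Sigma_g)$ is fixed by a transposition. So this complement has no sign-isotypic cohomology. By Poincar\'e duality, $\epsilon$ therefore induces an isomorphism with the graded exterior power,
\begin{equation}\label{eq:wedge}
H(K_r,\delta)\cong\Lambda^rH_*(\Sigma_g).
\end{equation}

\subsection{The Bridgeland differential}
Let $J=I\sqcup\{j\}$. A \emph{lollipop} is an edge $f$, the stem, that ends at a trivalent vertex carrying a loop $e$. For $i\in I$ we define three operations.
\begin{itemize}
\item $D_i\colon\hK_I\to\hK_J$ inserts an edge across the face $i$ in all ways, and labels the two halves by $i$ and $j$ in both ways. The two ends of the edge may lie in the same corner.
\item $L_i\colon\hK_I\to\hK_J$ attaches a lollipop with inside $j$ at each corner of the face $i$, and puts $f\wedge e$ first in the orientation.
\item $M$ inserts a small loop with inside $j$ at each corner of the graph.
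\end{itemize}
For $D_i$ and $L_i$, both new faces inherit the lift of the old face $i$. For $M$ we do not choose a lift of $j$, so its target is the space of coinvariants of $\hK_J$ under the $j$-th copy of $\pi$. After forgetting lifts and labels we have
\[
\Delta=\tfrac12\sum_iD_i-M .
\]
The separation of the same-corner terms also occurs, in a geometric form, in \cite{Kal1}. Let $t_i$ be the transposition of $i$ and $j$.

\begin{lemma}\label{lem:rel}
We have
\[
\delta L_i=L_i\delta,\qquad\delta D_i+D_i\delta=(1+t_i)L_i,\qquad\delta M+M\delta=\sum_iL_i .
\]
Moreover $(\delta+\Delta)^2=0$ on $K=\bigoplus_{r\geq1}K_r$.
\end{lemma}
\begin{proof}
We transpose. Then $\delta$ contracts an edge $f$, while $D_i$ and $M$ delete an edge $e$. A term is dropped if a vertex of valence $<3$ appears. When the two operations can be performed in either order, the two terms cancel. The other terms are of three kinds.
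\begin{enumerate}
\item[(a)] Deleting $e$ first would create a bivalent vertex, which is an endpoint of $f$. The two possible choices of $f$ give the same graph with opposite orientations.
\item[(b)] Deleting $e$ first would create a univalent vertex. Then $e$ and $f$ form a lollipop. These terms give the right-hand sides.
\item[(c)] This case occurs only for $M$. The face $j$ is a bigon with sides $e$ and $f$, and it becomes a monogon when $f$ is contracted. Exchanging $e$ and $f$ cancels these terms.
\end{enumerate}
This proves the second and third identities. For the first, note that a contraction cannot create a lollipop, since it produces a vertex of valence $\geq4$. The only unmatched terms are those in which the stem is attached to a trivalent vertex, and they cancel as in (a).

It follows that $\delta\Delta+\Delta\delta=0$ on $K$. The transpose of $\Delta$ deletes an edge between two distinct faces, neither of which is a monogon. Such a deletion neither creates nor destroys a monogon. So two successive deletions can be interchanged, and $\Delta^2=0$.
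\end{proof}

\begin{prop}\label{prop:Delta}
Under \eqref{eq:wedge}, the map induced by $\Delta$ is exterior multiplication by the fundamental class $[\Sigma_g]$, up to a sign in each degree.
\end{prop}
\begin{proof}
Write $\partial$ for the differentials on $Q$ and its tensor powers. The maps $D_i$ and $L_i$ are $\pi^I$-equivariant, if the $i$-th factor also acts on the lift of $j$. The chain map $\epsilon L_i$ has degree $1$, and its target has homology only in degree $0$. By Lemma \ref{lem:comp} there is an equivariant map $H_i$ with
\[
\partial H_i+H_i\delta=\epsilon L_i .
\]
By Lemma \ref{lem:rel}, the map $\epsilon D_i-(1+t_i)H_i$ anticommutes with the differentials. It has degree $2$, so it too is equivariantly null-homotopic.

The transposition $t_i$ acts trivially on $\bbS_J$-coinvariants. Hence $\epsilon\Delta$ induces the same map on homology as
\[
\Xi=\sum_iH_i-\epsilon M\colon\ \hK_I\to Q^{\otimes I}\otimes Q_\pi\otimes\det J .
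\]
This map is $\pi^I$-equivariant, has degree $2$, and anticommutes with the differentials. The homology of its target is $H_*(\Sigma_g)$. By Lemma \ref{lem:comp}, $\Xi$ is homotopic to $c\,\epsilon\otimes[\Sigma_g]$ for a constant $c$, up to a sign in each degree. It remains to show that $c=\pm1$.

Fix a trivalent graph $\gamma\in\hK_I$, and let $N\subset\Sigma_g$ be its thickening. Cut $N$ along $\gamma$ and along a transversal segment through the midpoint of each edge. This divides $N$ into pentagons, one for each corner of $\gamma$. Together with the polygons that form the complement of $N$, they give a cell decomposition of $\Sigma_g$. We are free to choose the resolution $Q$, and we take the cellular chain complex of the universal cover.

To each cell of $N$ we assign a graph, by inserting a face $j$ into $\gamma$ as follows.
\begin{center}
\begin{tabular}{l|l}
cell of $N$ & face $j$\\ \hline
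vertex of $\gamma$ & triangle replacing the vertex\\
midpoint of an edge & bigon inserted in the middle of the edge\\
endpoint of a segment & lollipop at the midpoint, on that side\\ \hline
half-edge of $\gamma$ & bigon obtained by doubling the half-edge\\
half of a segment & loop at the midpoint, on that side\\
side of a pentagon on $\partial N$ & lollipop in that corner\\ \hline
pentagon & loop in that corner
\end{tabular}
\end{center}
Different cells give non-isotopic graphs. The graphs of $0$-cells are trivalent. Those of $1$-cells have one $4$-valent vertex, and those of pentagons have one $5$-valent vertex. The two, respectively five, splittings of this vertex are exactly the graphs assigned to the facets of the cell.

Let $Q_N\subset Q$ be the subcomplex lying over $N$. For a cell of $Q_N$, lift the face $j$ next to that cell. After orienting the graphs suitably, we obtain a $\pi$-equivariant chain map $\nu\colon Q_N\to\hK_J$ that preserves augmentations. Let $\epsilon'\colon\hK_J\to Q$ be $\epsilon$ followed by the augmentations of the factors indexed by $I$. By Lemma \ref{lem:comp} there is an equivariant map $h$ with
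\[
\epsilon'\nu=\mathrm{incl}+\partial h+h\partial .
\]

From the table, $M\gamma=\nu(n)$ and $L_i\gamma=\nu(\ell_i)$. Here $n\in Q_\pi$ is a signed sum of all the pentagons, and $\ell_i\in Q$ is a signed sum of the sides of the lifted $i$-th polygon. Since $\delta\gamma=0$, Lemma \ref{lem:rel} gives $\partial\ell_i=0$ in $Q$ and $\partial n=\sum_i\ell_i$ in $Q_\pi$. So $n$ is a fundamental chain of $N$, and $\ell_i=\partial p_i$, where $p_i$ is the lifted polygon with a suitable orientation.

The image of $H_i\gamma$ in $Q$ has boundary $\epsilon'\nu(\ell_i)=\partial(p_i+h\ell_i)$. It therefore equals $p_i+h\ell_i$, because $Q$ is a two-dimensional resolution. Thus the image of $\Xi\gamma$ in $Q_\pi$ is
\[
\sum_i(p_i+h\ell_i)-(n+h\partial n)=\sum_ip_i-n .
\]
This is a fundamental cycle of $\Sigma_g$, so $c=\pm1$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:closed}}
\emph{Part (1).} Grade $(K,\delta+\Delta)$ by the number of edges, and filter it by the number of faces. The filtration is finite in each degree. By \eqref{eq:wedge} and Proposition \ref{prop:Delta}, the first page is $\bigoplus_{r\geq1}\Lambda^rH_*(\Sigma_g)$, with differential $\pm[\Sigma_g]\wedge-$.

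This complex would be exact if the term $r=0$ were included. Hence $H(K)$ is one-dimensional, and the projection $K\to K_1$ maps it isomorphically onto $H_2(\Sigma_g)\subset H(K_1)$. In the derived category of $\Q[\Mod_g]$-modules, $K\to K_1$ is therefore the inclusion of the top homology group $H_2(\Sigma_g)$ of $K_1$.

Both $K$ and $K_1$ consist of projective modules, because embedded graphs have finite stabilizers. The ring $\Q[\Mod_g]$ has finite global dimension. So their coinvariants compute hyperhomology, even though $K$ is unbounded. These coinvariants are $(\mB_g\RGC_0,\delta+\Delta)$ and $\mB_g\RGC^{\{1\}}$.

The map between their cohomologies is thus the edge map
\[
H_k(\Mod_g;H_2(\Sigma_g))\to H_{k+2}(\Mod_{g,1})
\]
of the Hochschild--Serre spectral sequence. This is the Gysin map of $u$, which is Poincar\'e dual to $u^*$ on compactly supported cohomology. Finally $u^*$ is injective, since $u_*(\psi\cdot u^*x)=(2g-2)x$, where $\psi$ is the first Chern class of the relative cotangent bundle.

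\emph{Part (2).} Let $a\colon\GC_0[-1]\to\HGC_0^{\{1\}}$ attach a hair at a vertex in all ways. Let $b\colon\OGC_1[-1]\to\HOGC_1^{\{1\}}$ attach a hair to the sink if there is exactly one sink, and be zero otherwise. Projecting the square of \cite[Theorem 3]{AWZ} to graphs with one hair gives
\begin{equation}\label{eq:Z}
F\circ b=a\circ Z
\end{equation}
on cohomology in loop orders $\geq2$. We use this identity to fix the conventional prefactor in $Z$.

Next, we claim that $\CGP\circ a=\pm u^*\circ\CGP$. The map $u$ extends to the spaces of (T3), and it sends the face of a multicurve into the face of the multicurve obtained by forgetting the marked point. So it induces a map between the complexes $E$ in the proof of Lemma \ref{lem:theta}. On the bottom rows this map deletes the hair if the resulting graph is stable, and is zero otherwise. That is the transpose of $a$, and the claim follows.

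The one-face component of $\MW$ is $\MW\circ b$. Theorem \ref{thm:main} for $S=\{1\}$ now gives
\[
u^*\kappa\,\MW=\MW\,b=\pm\,\CGP\,F\,b=\pm\,\CGP\,a\,Z=\pm\,u^*\,\CGP\,Z .
\]
Since $u^*$ is injective, part (2) follows.

\emph{Part (3).} We first locate the cohomology of $(\mB_1\RGC_0,\delta)$. Its part with $r$ faces is the sign-isotypic part of $H_c(\MM_{1,r})$, shifted by $r$. As before, the diagonals do not contribute. So we may replace $\MM_{1,r}$ by the bundle over $\MM_{1,1}$ whose fibre over an elliptic curve $C$ is $C^r/C$.

The sign-isotypic cohomology of this fibre is $\mathrm{Sym}^{r-1}H^1(C)$, placed in degree $r-1$. The compactly supported cohomology of $\MM_{1,1}$ with these coefficients vanishes for even $r$. It lies in degree $2$ for $r=1$, and in degree $1$ for odd $r\geq3$. Hence $H(\mB_1\RGC_0,\delta)$ lives in degree $3$ for $r=1$, and in degree $2r$ for odd $r\geq3$. No two of these degrees are consecutive, so the spectral sequence for $\delta+\Delta$ degenerates at the first page.

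The complex $\mB_1\OGC_1$ is spanned by the polygons $\Gamma_r$ with $r$ sources and $r$ sinks in alternation. These vanish by symmetry exactly when $r$ is even, and the differential is zero by parity. By \cite[Proposition 11]{AWZ}, attaching a hair to each sink turns the $\Gamma_r$ with $r$ odd into a basis of $H(\mB_1\HOGC_{0,1},\delta)$.

For odd $r\geq3$, Theorem \ref{thm:main} shows that $\MW(\Gamma_r)$ is non-zero in $H(\RGC_0,\delta)$. By the degeneration it is also non-zero for $\delta+\Delta$. These classes have distinct degrees $2r$. On the other hand $\MW(\Gamma_1)$ has degree $2$, where there is no cohomology. \qed

\subsection{The proof of Corollary \ref{cor:picture}}
Over a field, every isomorphism on cohomology is induced by a chain map, and chain maps that agree on cohomology are homotopic. So it suffices to find a compatible isomorphism on cohomology.

Let $g\geq2$. By \cite[Theorems 28 and 30]{AWZ}, the cohomology of $(\mB_g\HGK_0,\delta+\Delta)$ is the weight-graded form of $H_c(\MM_g)[-1]$. Identify it with $H_c(\MM_g)[-1]$ by splitting the weight filtration. By \cite[Theorem 3]{AWZ}, the twisted complex $\mB_g\HOGC_{0,1}$ is quasi-isomorphic to $\mB_g\OGC_1[-1]$, and its map to $\HGK_0$ induces $\CGP\circ Z$. By Theorem \ref{thm:closed}(2), the isomorphism $\kappa$ has the required property after adjusting its sign in each degree.

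For $g=1$, the degree count in the proof of Theorem \ref{thm:closed}(3) applies to all three complexes. Their spectral sequences degenerate, and each degree is carried by a single number of hairs or faces. The claim therefore reduces to the first pages, where it is Theorem \ref{thm:main}. \qed

\end{document}
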